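\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Multi-critical unitary ensembles\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Claeys, Kuijlaars and Vanlessen on the
ensembles $Z_{n,N}^{-1}|\det M|^{2\alpha}e^{-N\Tr V(M)}dM$, $\alpha>-1/2$: at a
quadratic zero of the limiting density at the origin, the correlation kernel has
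a double scaling limit described by the Painlev\'e II equation
$q''=sq+2q^3-\alpha$. The steepest descent analysis is replaced by rough upper
bounds for the orthogonal polynomials and their Cauchy transforms on one circle,
followed by the maximum principle. No global or Airy parametrix is needed, and
the argument is the same for any number of intervals in the support. We also give
a real-variable proof that the relevant Painlev\'e function has no real poles.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Unitary random matrix ensembles}

Let $\alpha>-1/2$, and let $V:\R\to\R$ be real analytic with
\begin{equation}\label{growth}
V(x)/\log(x^2+1)\to+\infty\qquad\text{as }x\to\pm\infty .
\end{equation}
For $N>0$, give the Hermitian $n\times n$ matrices the probability distribution
$Z_{n,N}^{-1}|\det M|^{2\alpha}e^{-N\Tr V(M)}dM$. The eigenvalues then form a
determinantal process with kernel
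\begin{equation}\label{kernel}
K_{n,N}(x,y)=\sqrt{W(x)W(y)}\,\sum_{k=0}^{n-1}p_k(x)p_k(y).
\end{equation}
Here $W(x)$ is any positive multiple of $|x|^{2\alpha}e^{-NV(x)}$, and the $p_k$
are its orthonormal polynomials, with positive leading coefficients. The kernel
does not depend on the multiple.

When $n/N\to1$, the limiting density of eigenvalues is the density $\psi=\psi_V$
of the equilibrium measure in the field $V$. We identify densities with measures
and write $U^\sigma(z)=\int\log|z-y|\,d\sigma(y)$. For a suitable constant $\ell$,
the function
\[
\phi=V-2U^\psi-\ell
\]
is nonnegative on $\R$ and vanishes on the support $S$ of $\psi$. By \cite{DKM},
$S$ is a union of finitely many, say $J$, disjoint compact intervals, and there is
a real analytic function $Q_V$ equal to $-(\pi\psi)^2$ on $S$ and to $(\phi'/2)^2$
on $\R\setminus S$.

We also need the density $w$ of the equilibrium measure of $S$ without external
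field. For a suitable constant $\ell'$, the Green function $g=U^w-\ell'$ is
nonnegative and vanishes on $S$. Both $\pi w$ on $S$ and $|g'|$ on $\R\setminus S$
are given by $|\Pi(x)|\prod_e|x-e|^{-1/2}$, where $e$ runs over the endpoints of
$S$ and $\Pi$ is a monic polynomial of degree $J-1$ with one zero in each gap; see
\cite[Lemma 4.4.1]{StTo}.

\subsection{Multi-critical case}

Throughout the paper we suppose that
\begin{equation}\label{critical}
\psi(0)=\psi'(0)=0,\qquad \psi''(0)>0,
\end{equation}
and that there are \emph{no other singular points}. The latter means that $\psi>0$
at all other interior points of $S$, that the endpoints of $S$ are simple zeros of
$Q_V$, and that $\phi>0$ on $\R\setminus S$.

For $\alpha=0$, the double scaling limit at such a point was obtained by Bleher and
Its \cite{BI} for quartic $V$, and by Claeys and Kuijlaars \cite{CK} for real
analytic $V$. An analogous problem on the circle appears in \cite{BDJ}. Shcherbina
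\cite{Sh} treated $\alpha=0$ for a class of non-analytic potentials by analyzing
the Jacobi matrix. The result for general $\alpha$ is due to Claeys, Kuijlaars and
Vanlessen \cite{CKV}, who use the Deift--Zhou steepest descent method
\cite{DZ,DKMVZ}. Our purpose is to prove their theorem with much less machinery.

\subsection{General Painlev\'e II equation}

Consider the equation
\begin{equation}\label{PII}
q''=sq+2q^3-\alpha
\end{equation}
and the associated linear system of Flaschka and Newell \cite{FN},
\begin{equation}\label{Lax}
\frac{\partial\Psi}{\partial\zeta}=A\Psi,\qquad
A=\begin{pmatrix}
-i(4\zeta^2+s+2q^2)&4\zeta q+2iq'+\alpha/\zeta\\
4\zeta q-2iq'+\alpha/\zeta&i(4\zeta^2+s+2q^2)
\end{pmatrix}.
\end{equation}
Solutions of \eqref{PII} are meromorphic in $\C$, and those of \eqref{Lax} live on
the Riemann surface of $\log\zeta$. Put
\[
\theta(\zeta;s)=\tfrac43\zeta^3+s\zeta,\qquad
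\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
We take two facts from the literature
\cite{FN,HM,IK,Kap1,Kap2,FIKN}. They define the functions in the limiting kernel,
and they are quoted for the same purpose in \cite{CKV}.

\begin{itemize}
\item[(P1)] Exactly one solution $q_\alpha$ of \eqref{PII}, the Hastings--McLeod
solution, satisfies
\begin{equation}\label{bc}
sq(s)\to\alpha\quad(s\to+\infty),\qquad q(s)\sim\sqrt{-s/2}\quad(s\to-\infty).
\end{equation}
\item[(P2)] Let $q=q_\alpha(s)$, where $s$ is not a pole. For $k=0,1,2,3$, the system
\eqref{Lax} has a unique solution with
\begin{equation}\label{canonical}
\Psi_k=(I+O(1/\zeta))e^{-i\theta\sigma_3}\qquad
\text{as }\zeta\to\infty,\quad |\arg\zeta-k\pi/3|\le\pi/6 .
\end{equation}
It is analytic in $(\zeta,s)$, and \eqref{canonical} is locally uniform in $s$.
The Stokes multipliers are $e^{-\pi i\alpha}$, $0$, $-e^{\pi i\alpha}$; that is,
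\begin{equation}\label{Stokes}
\Psi_1=\Psi_0\begin{pmatrix}1&0\\e^{-\pi i\alpha}&1\end{pmatrix},\qquad
\Psi_2=\Psi_1,\qquad
\Psi_3=\Psi_2\begin{pmatrix}1&0\\-e^{\pi i\alpha}&1\end{pmatrix}.
\end{equation}
\end{itemize}

These facts leave open whether $q_\alpha$ has real poles. The main theorem
presupposes that it has none, so we prove this as well.

\begin{theorem}[{\cite[Theorem 1.1]{CKV}}]\label{thm:poles}
If $\alpha>-1/2$, then $q_\alpha$ has no real poles.
\end{theorem}

\subsection{Main result}

Let $\Phi=(\Phi_{\alpha,1},\Phi_{\alpha,2})^T$ be the first column of $\Psi_1$.
Thus $\Phi$ is the solution of \eqref{Lax} for which $e^{i\theta}\Phi\to(1,0)^T$ as
$\zeta\to\infty$ in the sectors $\varepsilon<\arg\zeta<\pi-\varepsilon$. Its values
on $\R\setminus\{0\}$ are taken from the upper half-plane. Define
\[
K^{crit,\alpha}(u,v;s)=-e^{\frac12\pi i\alpha(\sgn u+\sgn v)}\,
\frac{\Phi_{\alpha,1}(u;s)\Phi_{\alpha,2}(v;s)-\Phi_{\alpha,1}(v;s)\Phi_{\alpha,2}(u;s)}
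{2\pi i(u-v)} .
\]

\begin{theorem}[{\cite[Theorem 1.2]{CKV}}]\label{thm:main}
Let $\alpha>-1/2$. Let $V$ be real analytic, satisfy \eqref{growth} and
\eqref{critical}, and have no other singular points. Let $n,N\to\infty$ with
$n^{2/3}(n/N-1)\to L\in\R$, and set
\[
c=\Big(\frac{\pi\psi''(0)}8\Big)^{1/3},\qquad
s=\frac{\pi Lw(0)}{c}=2\pi^{2/3}L\,\psi''(0)^{-1/3}w(0).
\]
Then, uniformly for $u,v$ in compact subsets of $\R\setminus\{0\}$,
\[
\frac1{cn^{1/3}}K_{n,N}\Big(\frac u{cn^{1/3}},\frac v{cn^{1/3}}\Big)
\longrightarrow K^{crit,\alpha}(u,v;s).
\]
\end{theorem}

The idea of the proof is as follows. Near the origin, the Riemann--Hilbert (RH)
matrix of the orthogonal polynomials has, after a change of variables, the same
jump as a model built from $\Psi_1$. Their quotient $R$ is analytic in a fixed disk
and has determinant one. The kernel is unchanged when $R$ is multiplied by a
constant matrix of determinant one. So there is no need to find the asymptotics of
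$R$: it is enough that $R$ is bounded, for then it is nearly constant on the scale
$n^{-1/3}$. By the maximum principle, boundedness follows from upper bounds on the
boundary circle, and these may even blow up like a power of $1/|\Im z|$. Such rough
bounds follow from Cauchy's formula and one test polynomial.

\begin{remark}
The proof opens no lenses, and uses no Szeg\H o, theta or Airy functions and no
singular integral equations. The only equilibrium problems involved are the two
fixed ones above. It covers supports with several intervals directly, whereas
\cite{CKV} gives the details for one interval and indicates the changes otherwise.
It does not give the separate result of \cite{CKV} on recurrence coefficients.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The use of a signed measure and the
local variables \eqref{variables} are from \cite{CK}, and our measure $\nu$ is the
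linearization suggested by \cite{BR}. That a bounded analytic prefactor drops out of
the limit is the usual last step, as in \cite{KV,CKV}. Piorkowski \cite{Pi} uses a
priori estimates to avoid local parametrices while keeping the global one; here we
keep one local model and avoid everything else. Lemma~\ref{lem:test} is a variant of
the standard discretization of potentials, see \cite{To}. Real-variable studies of
Hastings--McLeod solutions with $\alpha\ne0$ can be found in \cite{CDKSV,Tr}, and the
sign argument for the denominator of the B\"acklund transformation appears in
\cite{DH}.
\end{remark}

\subsection{Outline of the rest of the paper}

Section~\ref{sec:PII} contains the proof of Theorem~\ref{thm:poles} and the
construction of the model. In Section~\ref{sec:bounds} we obtain the upper bounds
and show that $R$ is bounded. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof}.

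\section{Model RH problem and the proof of Theorem \ref{thm:poles}}\label{sec:PII}

\subsection{Proof of Theorem \ref{thm:poles}}

By (P1), it suffices to construct a smooth solution of \eqref{PII} on $\R$ that
satisfies \eqref{bc}. We do this first with $\beta=\alpha+1>0$ in place of $\alpha$.

Let $r(s)>0$ be the decreasing function defined by $s=\beta/r-2r^2$. Then
$sr\to\beta$ at $+\infty$ and $r\sim\sqrt{-s/2}$ at $-\infty$. The quotient
$r''/r=2r^2(\beta-2r^3)/(\beta+4r^3)^3$ is bounded in absolute value, say by $h$.
The translates $r_\pm(s)=r(s\mp h)$ satisfy $r_-\le r_+$ and
\[
r_-''\ge-hr_-=sr_-+2r_-^3-\beta,\qquad r_+''\le hr_+=sr_++2r_+^3-\beta .
\]
Thus they are ordered lower and upper solutions of $y''=sy+2y^3-\beta$. On any
compact interval there is a solution between such a pair; this classical theorem
holds for every equation $y''=\mathcal F(s,y)$ with continuous $\mathcal F$, see
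\cite{DCH}. By the Arzel\`a--Ascoli theorem there is a solution $y$ on $\R$ with
$r_-\le y\le r_+$. It has the same leading asymptotics as $r$.

We pass to $\alpha$ by a B\"acklund transformation. Put $\gamma=\alpha+\frac12>0$ and
$p=y'+y^2+s/2$, so that
\[
p'=2yp-\gamma .
\]
As $s\to+\infty$, both $y$ and $y''$ tend to $0$. Hence $y'\to0$ and $p\sim s/2$. If
$p$ had a zero, we would have $p'\ge0$ at the largest one, whereas $p'=-\gamma$
there. So $p>0$, and $q=-y+\gamma/p$ is smooth on $\R$. Direct computation gives
$q'=q^2+s/2-p$ and $p'=\gamma-2qp$, and these imply \eqref{PII}.

At $+\infty$ we have $sq\to-\beta+2\gamma=\alpha$. For $s\to-\infty$, let
$H(s)=\exp(2\int_s^0y)$. Then $(pH)'=-\gamma H$, while $H/\sqrt{-2s}$ tends to
infinity and has derivative asymptotic to $-H$. By l'H\^opital's rule,
$p\sqrt{-2s}\to\gamma$. Hence $\gamma/p\sim2\sqrt{-s/2}$ and $q\sim\sqrt{-s/2}$.
\qed

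\subsection{The model RH problem}

Write $\Psi_1=(\Phi,X)$ in columns. With principal branches, define
\begin{align*}
E(\zeta)&=(-i\zeta)^{-\alpha}\Phi(\zeta),& F(\zeta)&=(-i\zeta)^{\alpha}X(\zeta),
&&\Im\zeta>0,\\
E(\zeta)&=\sigma_1E(-\zeta),& F(\zeta)&=-\sigma_1F(-\zeta),&&\Im\zeta<0 .
\end{align*}
We also put $\chi(\zeta;s)=\sgn(\Im\zeta)\Im\theta(\zeta;s)$.

\begin{proposition}\label{prop:model}
The following hold uniformly for $s$ in a closed disk $\Omega$ that contains no
pole of $q_\alpha$.
\begin{itemize}
\item[\rm(a)] $E$ extends analytically to $(\zeta,s)\in\C\times\Omega$, and
\begin{equation}\label{KE}
K^{crit,\alpha}(u,v;s)=-|uv|^\alpha\,\frac{\det(E(u;s),E(v;s))}{2\pi i(u-v)} .
\end{equation}
\item[\rm(b)] $\det(E,F)=1$, $F_+(u)-F_-(u)=|u|^{2\alpha}E(u)$ for real $u\ne0$, and
$\zeta F(\zeta)\to0$ as $\zeta\to0$.
\item[\rm(c)] Let $|\zeta|\ge1$. Then $|F|\le C|\zeta|^\alpha e^{-\chi}$. If
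$|\Im\zeta|\ge|\zeta|/2$ or $\chi\ge0$, then also $|E|\le C|\zeta|^{-\alpha}e^{\chi}$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{Stokes},
\begin{equation}\label{columns}
\Psi_0=(\Phi-e^{-\pi i\alpha}X,X),\qquad\Psi_2=(\Phi,X),\qquad
\Psi_3=(\Phi-e^{\pi i\alpha}X,X).
\end{equation}
Since $A(-\zeta)=-\sigma_1A(\zeta)\sigma_1$, the map
$(\tau y)(\zeta)=\sigma_1y(e^{\pi i}\zeta)$ acts on the two-dimensional space of
vector solutions of \eqref{Lax}. Uniqueness in (P2) gives
$\tau\Psi_3=\Psi_0\sigma_1$, that is,
\begin{equation}\label{tau}
\tau X=\Phi-e^{-\pi i\alpha}X,\qquad\tau\Phi=e^{\pi i\alpha}\Phi .
\end{equation}

(a) The residue of $A$ at $0$ is $\alpha\sigma_1$. As $2\alpha>-1$, none of
$\alpha+1,\alpha+2,\dots$ is an eigenvalue of it. So there is a unique Frobenius
solution $y$ such that $\zeta^{-\alpha}y$ is entire and equals $(1,1)^T$ at $0$. Its
uniqueness implies $\tau y=e^{\pi i\alpha}y$. By \eqref{tau}, $\tau$ is not a scalar,
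so its eigenspaces are lines and $\Phi$ is a multiple of $y$. Therefore
$(-i\zeta)^{-\alpha}\Phi$ is entire, and by \eqref{tau} it agrees with $E$ in the
lower half-plane too. Cauchy's formula on $|\zeta|=1$ gives joint analyticity at
$\zeta=0$. Formula \eqref{KE} holds because
$E(u)=|u|^{-\alpha}e^{\frac12\pi i\alpha\sgn u}\Phi(u)$.

(b) We have $\det\Psi_1=1$ since $\Tr A=0$, and so $\det(E,F)=1$. For $u>0$,
\eqref{tau} gives
\[
F_+(u)-F_-(u)=u^\alpha e^{\pi i\alpha/2}\big(e^{-\pi i\alpha}X+\tau X\big)(u)
=u^{2\alpha}E(u),
\]
and the case $u<0$ follows by reflection. For $|\zeta|\le1$ we have
$\|A\|\le|\alpha|/|\zeta|+C$, so Gronwall's inequality along rays gives
$X=O(|\zeta|^{-|\alpha|})$. Thus $F=O(|\zeta|^{\alpha-|\alpha|})=o(1/|\zeta|)$.

(c) By reflection we may assume $\Im\zeta>0$. The sectors in \eqref{canonical} cover
this half-plane. By \eqref{columns}, $X=O(e^{-\chi})$ in all four,
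$\Phi=O(e^\chi)$ in the middle two, and $\Phi=O(e^\chi+e^{-\chi})$ in the outer two.
\end{proof}

\section{Upper bounds for the RH problem}\label{sec:bounds}

From now on, $n$ and $N$ are as in Theorem~\ref{thm:main} and sufficiently large.
Note that $(n-N)/N^{1/3}\to L$. The letter $C$ denotes positive constants,
independent of $n$ and $N$, whose values may change; $a\asymp b$ means
$a/C\le b\le Ca$. Let $d(x)$ be the distance from $x$ to the nearest endpoint of
$S$. Our assumptions give
\begin{equation}\label{densities}
\psi(x)\asymp x^2d(x)^{1/2},\qquad w(x)\asymp d(x)^{-1/2}\qquad\text{on }S .
\end{equation}

\subsection{Normalization of the weight}

We work with the signed density
\[
\nu=N\psi+(n-N)w
\]
of total mass $n$, and write $U=U^\nu$. We fix the multiple in \eqref{kernel} by
taking $W=|x|^{2\alpha}e^{\ell_n-NV}$ with $\ell_n=N\ell-2(n-N)\ell'$, and we denote
the norm of $L^2(W\,dx)$ by $\|\cdot\|$.

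\begin{lemma}\label{lem:weight}
We have $We^{2U}=|x|^{2\alpha}$ on $S$. For each fixed $k$, the integral
$\int_\R(2+|x|)^ke^{2U}W\,dx$ is bounded.
\end{lemma}

\begin{proof}
By definition $We^{2U}=|x|^{2\alpha}e^{-N\phi+2(n-N)g}$, which gives the first claim.
Just outside $S$ we have $\phi\asymp d^{3/2}$ and $g\asymp d^{1/2}$. Moreover
$\phi>0$ off $S$, and $\phi/g\to\infty$ at infinity. Hence
$g\le C(\phi^{1/3}+\phi)$ on $\R$, and
\[
2(n-N)g\le C(N\phi)^{1/3}+CN^{1/3}\phi\le C+(N-1)\phi .
\]
So $We^{2U}\le C|x|^{2\alpha}e^{-\phi}$, and by \eqref{growth} this decays faster than
any power.
\end{proof}

\subsection{RH problem for orthogonal polynomials}

Let $a_n=\int xp_np_{n-1}W\,dx>0$ be the recurrence coefficient. Up to a constant
diagonal factor, the matrix of Fokas, Its and Kitaev \cite{FIK} has the columns
\[
Y_1=\begin{pmatrix}p_n\\-2\pi ia_np_{n-1}\end{pmatrix},\qquad
Y_2(z)=\frac1{2\pi i}\int_\R\frac{Y_1(x)W(x)}{x-z}\,dx .
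\]
The Christoffel--Darboux formula reads
\begin{equation}\label{CD}
\sum_{k=0}^{n-1}p_k(x)p_k(y)=-\frac{\det(Y_1(x),Y_1(y))}{2\pi i(x-y)} .
\end{equation}
We need three standard properties:
\begin{equation}\label{Y}
\det(Y_1,Y_2)=1,\qquad Y_{2,+}-Y_{2,-}=WY_1\ \text{ on }\R\setminus\{0\},\qquad
\lim_{z\to0}zY_2(z)=0 .
\end{equation}
The first follows by integrating \eqref{CD} against $W(y)\,dy$, and the second is the
Plemelj formula. For the third, bend the path of integration near $0$ into two
segments that issue from $0$ into the half-plane not containing $z$. On them
$z/(x-z)$ is bounded, and dominated convergence applies.

\subsection{A test polynomial}

\begin{lemma}\label{lem:test}
There is a polynomial $T$ of degree at most $n-1$ such that $\|T\|\le C$ and
\[
|T(z)|\ge C^{-1}|\Im z|^Ce^{U(z)}\qquad\text{for }|z|\le1 .
\]
\end{lemma}

\begin{proof}
We replace $\nu$ by a positive density, cut $S$ into cells, and move the mass of each
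cell to its two ends. The resulting point masses are the zeros of $T$.

\medskip\noindent\emph{Step 1: A positive density.}
For a constant $m$ to be chosen, put
\[
\kappa=n-N-m,\qquad \rho=\max(N\psi+\kappa w,\tfrac12N\psi),\qquad
\eta=\rho-(N\psi+\kappa w).
\]
For large $n$ we have $|\kappa|\le(|L|+1)N^{1/3}$. Clearly $0\le\eta\le|\kappa|w$. By
\eqref{densities}, $\eta$ vanishes unless $|x|\le CN^{-1/3}$ or $d(x)\le CN^{-2/3}$,
and the integral of $w$ over this set is $O(N^{-1/3})$. So $\int\eta\le C_0$, with
$C_0$ independent of $m$. We choose $m=C_0+2J+1$. Then
\begin{equation}\label{rho}
\int\rho\le n-1-2J,\qquad U^\rho=U-mU^w+U^\eta,\qquad
\rho\asymp N\psi+\max(\kappa,0)\,w .
\end{equation}

\medskip\noindent\emph{Step 2: The cells.}
On a cell $I=[a,b]\subset S$ we replace $\rho$ by $m_-\delta_a+m_+\delta_b$, where
\[
m_-=\int_I\frac{b-y}{b-a}\,\rho(y)\,dy,\qquad m_+=\int_I\frac{y-a}{b-a}\,\rho(y)\,dy .
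\]
In each interval of $S$ we choose the cells from left to right. Suppose that $a$ has
received mass $\mu$ from the previous cell, with $\mu=0$ at the start. As a function
of $b$, $m_-$ is continuous and starts at $0$. Choose $b$ so that
$m_-=\lfloor\mu\rfloor+1-\mu$; if there is no such $b$, end the cell at the right
endpoint of the interval. Every cell has $m_-\le1$. Every step but the last leaves a
positive integer mass at $a$, so the process terminates.

Call the resulting discrete measure $\sigma$. At most $2J$ of its masses are not
integers. Round these up, and let $T$ be the monic polynomial with the corresponding
zeros. By \eqref{rho}, $\deg T\le n-1$ and
\begin{equation}\label{logT}
\log|T|-U=(U^\sigma-U^\rho)-mU^w+U^{\eta'},
\end{equation}
where $\eta'$, the sum of $\eta$ and the added masses, is a positive measure on $S$
of bounded mass.

\medskip\noindent\emph{Step 3: The density in a cell.}
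We claim that on every cell $I$,
\begin{equation}\label{cell}
\rho(y)\le C\big(|I|\dist(y,\partial I)\big)^{-1/2}.
\end{equation}
Let $I'$ consist of the points of $I$ at distance at least $|I|/8$ from
$\partial I\cup\{0\}$. Then $|I'|\ge|I|/2$ and $\int_{I'}\rho\le8m_-\le8$, so
$\rho(t)\le16/|I|$ for some $t\in I'$. For $y\in I$ we have
\[
|y|\le9|t|,\qquad d(y)\le9d(t),\qquad
d(t)\le d(y)+|I|\le\frac{2|I|\,d(y)}{\dist(y,\partial I)} .
\]
By \eqref{densities} and \eqref{rho},
$\rho(y)\le C\rho(t)(|I|/\dist(y,\partial I))^{1/2}$, which proves \eqref{cell}.
Rescaling $I$ to unit length, we deduce that
\begin{equation}\label{cell2}
\int_I\rho\le C,\qquad\int_I\log\frac{|I|}{|x-y|}\,\rho(y)\,dy\le C\quad\text{for }x\in I .
\end{equation}

\medskip\noindent\emph{Step 4: The two bounds.}
Let $x\in\R$. A cell $I=[a,b]$ contributes
\[
m_-\log|x-a|+m_+\log|x-b|-\int_I\log|x-y|\,\rho(y)\,dy
\]
to $U^\sigma(x)-U^\rho(x)$. If $x\notin I$ this is at most $0$, because
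$y\mapsto\log|x-y|$ is concave on $I$. At most two cells contain $x$, and each
contributes at most $C$ by \eqref{cell2}. Since $U^w\ge\ell'$, \eqref{logT} gives
$|T(x)|\le C(2+|x|)^Ce^{U(x)}$. Hence $\|T\|\le C$ by Lemma~\ref{lem:weight}.

Now let $|z|\le1$, $z\notin\R$. The difference of the distribution functions of
$\sigma$ and $\rho$ vanishes off $S$ and is bounded, by \eqref{cell2}. Integration by
parts gives
\[
|U^\sigma(z)-U^\rho(z)|\le C\int_S\frac{dy}{|z-y|}\le C\log\frac2{|\Im z|} .
\]
Also $U^w(z)\le C$ and $U^{\eta'}(z)\ge C\log|\Im z|$. The lower bound now follows
from \eqref{logT}.
\end{proof}

\subsection{Bounds away from the real line}

\begin{proposition}\label{prop:Y}
For $|z|\le1$, $z\notin\R$, we have
\[
|Y_1(z)|\le C|\Im z|^{-C}e^{U(z)},\qquad|Y_2(z)|\le C|\Im z|^{-C}e^{-U(z)} .
\]
\end{proposition}

\begin{proof}
Let $p$ be $p_n$ or $p_{n-1}$, and fix an integer $k\ge\alpha$. Choose a density
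$\lambda$ on $S$ which on each interval of $S$ is constant, has mass in $[k+1,k+2)$,
and makes the mass of $\nu+\lambda$ an integer. Then
\[
z^kp(z)\exp\Big(-\int\log(z-y)\,(\nu+\lambda)(y)\,dy\Big)
\]
is single-valued and analytic off $S$, bounded near $S$, and $O(1/z)$ at infinity. It
is therefore the Cauchy integral of its jump across $S$. By Lemma~\ref{lem:weight},
its boundary values have modulus at most $C|p|W^{1/2}$, so they are bounded in
$L^1(S)$. Since $|z|\ge\dist(z,S)$, we obtain
\begin{equation}\label{BW}
|p(z)|\le C(2+|z|)^C\dist(z,S)^{-k-1}e^{U(z)},\qquad z\in\C\setminus S .
\end{equation}
It follows that $a_n\le\|xp_{n-1}\|\le C$: use $\|p_{n-1}\|=1$ where
$\dist(x,S)\le1$, and \eqref{BW} with Lemma~\ref{lem:weight} elsewhere. This and
\eqref{BW} prove the bound for $Y_1$.

The polynomial $x\mapsto(T(x)-T(z))/(x-z)$ has degree at most $n-2$, so it is
orthogonal to both entries of $Y_1$. Hence
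\[
T(z)Y_2(z)=\frac1{2\pi i}\int_\R\frac{T(x)Y_1(x)W(x)}{x-z}\,dx .
\]
By the Cauchy--Schwarz inequality the right side is at most $C\|T\|/|\Im z|$ in
modulus. Lemma~\ref{lem:test} now gives the bound for $Y_2$.
\end{proof}

\subsection{Comparison with the model near the origin}

The functions $V$, $\psi$ and $w$ extend analytically to a neighborhood of $0$. There
we define
\begin{equation}\label{variables}
\begin{aligned}
&f(z)=\Big(\frac{3\pi}4\int_0^z\psi\Big)^{1/3}=cz+O(z^2),\\
&\zeta_n(z)=N^{1/3}f(z),\qquad s_n(z)=\frac{\pi(n-N)}{\zeta_n(z)}\int_0^zw .
\end{aligned}
\end{equation}
These functions are analytic and real on the real line, and
\begin{equation}\label{phase}
\theta(\zeta_n(z);s_n(z))=\tfrac43Nf(z)^3+\pi(n-N)\int_0^zw=\pi\int_0^z\nu .
\end{equation}
The $s_n$ converge uniformly near $0$ to a function whose value at $0$ is the number
$s$ of Theorem~\ref{thm:main}. By Theorem~\ref{thm:poles}, some closed disk $\Omega$
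centered at $s$ contains no pole of $q_\alpha$. Fix $\delta\in(0,1)$ so small that,
on a disk slightly larger than $|z|\le\delta$, all these functions are analytic,
$\Re f'\ge c/2$, and $s_n(z)\in\Omega$ for large $n$. Then also
\begin{equation}\label{f}
\Re\frac{f(z)}z\ge\frac c2,\qquad\frac{\Im f(z)}{\Im z}\ge\frac c2 .
\end{equation}

Let $E_n(z)$, $F_n(z)$, $\chi_n(z)$ be the values of $E$, $F$, $\chi$ at
$(\zeta_n(z);s_n(z))$. The function
\[
D(z)=\big(z/\zeta_n(z)\big)^\alpha e^{(\ell_n-NV(z))/2}
\]
is analytic and has no zeros in the disk, and on the real diameter
\begin{equation}\label{sqrtW}
\sqrt W=|\zeta_n|^\alpha D .
\end{equation}
We define
\[
R=(DY_1,\,D^{-1}Y_2)\,(E_n,F_n)^{-1}.
\]

\begin{proposition}\label{prop:R}
The matrix $R$ is analytic for $|z|\le\delta$, $\det R=1$, and $|R(z)|\le C$ for
$|z|\le\delta/2$.
\end{proposition}

\begin{proof}
By \eqref{Y}, \eqref{sqrtW} and Proposition~\ref{prop:model}(b), the matrices
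$(DY_1,D^{-1}Y_2)$ and $(E_n,F_n)$ have determinant one and the same jump matrix
$\left(\begin{smallmatrix}1&|\zeta_n|^{2\alpha}\\0&1\end{smallmatrix}\right)$ on the
real line. So $\det R=1$, and $R$ is analytic except possibly at $0$. Multiplying out
gives
\begin{equation}\label{Rbound}
|R|\le C\big(|D|\,|Y_1|\,|F_n|+|D|^{-1}|Y_2|\,|E_n|\big).
\end{equation}
For fixed $n$ this is $o(1/|z|)$ as $z\to0$, so the singularity is removable.

In the upper half-disk, consider the analytic function
\[
\int\log(z-y)\,\nu(y)\,dy+\tfrac12\big(\ell_n-NV(z)\big)+\pi i\int_0^z\nu .
\]
Since $2U=NV-\ell_n$ on $S$, its boundary value on $(-\delta,\delta)$ is the imaginary
constant $\pi i\int_0^\infty\nu(y)\,dy$. Hence its real part vanishes identically. By
\eqref{phase} and symmetry under conjugation, this says that
\begin{equation}\label{DU}
|D|\,e^U=|z/\zeta_n|^\alpha e^{\chi_n}
\end{equation}
in both half-disks.

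Now let $|z|=\delta$, $z\notin\R$. Then $|\zeta_n|\ge1$ for large $n$. If
$|\Im f|<|f|/2$, then $\Im(f^3)/\Im f=3|f|^2-4(\Im f)^2\ge2|f|^2$, so by
\eqref{phase} and \eqref{f},
\[
\chi_n(z)\ge\big(N/C-C|n-N|\big)|\Im z|\ge0 .
\]
Thus both bounds of Proposition~\ref{prop:model}(c) apply on the whole circle. By
\eqref{DU} they take the form
\[
|E_n|\le C|D|\,e^U,\qquad|F_n|\le C|D|^{-1}e^{-U}.
\]
Insert these bounds and those of Proposition~\ref{prop:Y} in \eqref{Rbound}. The
factors $|D|$ and $e^U$ cancel, and we get $|R(z)|\le C|\Im z|^{-j}$ for some fixed
positive integer $j$. On the circle, $|z^2-\delta^2|=2\delta|\Im z|$. So the analytic
function $(z^2-\delta^2)^jR(z)$ is bounded by $C$ on the circle, and by the maximum
principle also inside it.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $u$ in a bounded subset of $\C$, put $u_n=u/(cn^{1/3})$ and
\[
e_n(u)=R(0)^{-1}R(u_n)E_n(u_n).
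\]
Proposition~\ref{prop:R} and Cauchy's estimate give $R(0)^{-1}R(u_n)=I+O(n^{-1/3})$.
By \eqref{variables}, $\zeta_n(u_n)\to u$ and $s_n(u_n)\to s$. Hence, by
Proposition~\ref{prop:model}(a), the analytic functions $e_n$ converge to
$E(\,\cdot\,;s)$ locally uniformly in $\C$.

Since $DY_1=RE_n$ and $\det R(0)=1$, formulas \eqref{kernel}, \eqref{CD} and
\eqref{sqrtW} give, for real $u,v\ne0$, the identity
\[
\frac1{cn^{1/3}}K_{n,N}(u_n,v_n)
=-|\zeta_n(u_n)\zeta_n(v_n)|^\alpha\,\frac{\det(e_n(u),e_n(v))}{2\pi i(u-v)} .
\]
The derivatives of $e_n$ also converge locally uniformly. The last quotient
therefore converges uniformly for bounded $u$ and $v$, the diagonal included. The
factor in front of it tends to $|uv|^\alpha$, uniformly for $u,v$ in compact subsets of
$\R\setminus\{0\}$. By \eqref{KE}, the limit is $K^{crit,\alpha}(u,v;s)$. \qed

\end{document}
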